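\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}

\title{Localization of sound in a moving fluid beyond the random phase approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the localization length $\xi$ of sound in a randomly corrugated tube at every subsonic flow velocity, without expanding in the strength of the scatterers or of the disorder. The random phase approximation (RPA) is shown to be correct within a factor $(1+q)/(1-q)$, where $q$ bounds the nontrivial Fourier coefficients of the distribution of propagation phases. This factor is optimal, and it applies to any chain of lossless one-channel scatterers with independent spacings. We obtain $\xi$ itself as a series whose explicit rate of convergence is independent of the scattering strength. At the sonic point $\xi$ does not in general reach the universal value reported earlier: its limit depends on frequency and disorder, and is approached through infinitely many oscillations. Finally, we calculate the variance of the logarithm of transmittance and show that its ratio to the mean depends on the flow.
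\end{abstract}

\maketitle

{\it Introduction --}
Multiple scattering in a one-dimensional random medium makes the transmittance $T$ fall exponentially with length. This effect, Anderson localization \cite{A58,F63}, is common to electrons, light and sound. Li, Kleeman, Kottos and Shapiro \cite{LKKS} studied it for sound in a corrugated tube that carries a steady flow. From simulations and phase averaging they concluded that the localization length $\xi$ is very sensitive to a slow flow, and that in a fast flow it saturates at a universal value given by the random phase approximation (RPA). They also reported that the variance of $\ln T$ is a flow-independent function of its mean.

The RPA \cite{ATAF,BK97} is exact for uniformly distributed phases and can fail otherwise \cite{LT82}. Corrections are known for weak disorder \cite{IM09} and weak scatterers \cite{SSS04}. The closest work to ours is that of Culver, Sathe and Roy \cite{CSR}, who allow general phase distributions and construct $1/\xi$ order by order in the reflection amplitude. Averaged transfer matrices of infinite dimension \cite{P94} give formal expressions for $\xi$. Convergent schemes follow from a spectral gap whose size is not explicit \cite{LP82}, or are available for positive matrices \cite{P10}. There are also lower bounds on $1/\xi$, some quantitative \cite{SVW98,D26} and some valid without stationarity \cite{GK26}. To our knowledge, none of these results bounds the relative error of the RPA uniformly in the scattering strength.

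In this paper we derive such a bound, with optimal constants, Eq.~(\ref{main}). It follows from an exact expression for $\langle-\ln T\rangle$ as a sum of squares. The same method gives $\xi$ at all velocities, as a convergent series, Eq.~(\ref{series}), and in closed form with a controlled error, Eq.~(\ref{closed}). We then find the true sonic limit, Eqs.~(\ref{limit}) and (\ref{approach}), and the variance, Eq.~(\ref{var}). Both universal laws of Ref.~\cite{LKKS} turn out to be approximations. Our tool is the classical embedding of the hyperbolic plane in a Hilbert space \cite{FH74}; embeddings of this kind have been used before to study random walks on groups \cite{NP08}.

{\it Mathematical modeling --}
Following Ref.~\cite{LKKS}, we take an inviscid, isentropic flow through a one-channel tube made of uniform segments. A segment has length $L$, cross-section $A$, density $\rho$, sound speed $c$ and flow velocity $v=\beta c$, with $\beta<1$. The sound field in it is $p'=c^2\rho'=P^f+P^b$ and $v'=(P^f-P^b)/\rho c$. Here $P^f\propto e^{ik^fx}$, $P^b\propto e^{-ik^bx}$ and $k^{f,b}=\omega/[c(1\pm\beta)]$.

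We introduce $Y=\rho A/c$ and the amplitudes $f=\sqrt Y(1+\beta)P^f/\rho$ and $g=\sqrt Y(1-\beta)P^b/\rho$. The two quantities that are continuous across a step \cite{LKKS,MC77} become
\begin{equation}
\frac{p'}{\rho}+vv'=\frac{f+g}{\sqrt Y},\quad A(\rho v'+v\rho')=\sqrt Y(f-g).
\end{equation}
The energy current is the time average of their product, and is proportional to $|f|^2-|g|^2$. A step from $Y$ to $Y'$ changes the ratio $z=f/g$ into
\begin{equation}
h_r(z)=\frac{z+r}{1+rz},\qquad r=\frac{Y'-Y}{Y'+Y},
\end{equation}
and a segment multiplies $z$ by $e^{i\phi}$, where
\begin{equation}
\phi=(k^f+k^b)L=\frac{2\omega L}{c(1-\beta^2)}.
\end{equation}
For a wave incident from the right, $z=0$ in the left lead, and the value of $z$ in the right lead gives $T=1-|z|^2$.

The tube of Ref.~\cite{LKKS}, which we call the binary tube, has constant $\rho$ and $c$. It alternates between cross-sections $A_1<A_2$, and its leads are of type 1. With $\alpha=A_1/A_2$, the steps are $h_{\pm r}$ with $r=(1-\alpha)/(1+\alpha)$, and mass conservation gives $\beta_2=\alpha\beta_1$. The lengths are independent and uniform in $[L_j^{(0)}-\delta_j,L_j^{(0)}+\delta_j]$, where $j=1,2$ is the type of segment. We assume $0<\delta_1<L_1^{(0)}$ and allow $\delta_2=0$. The phases have means $\phi_j^{(0)}$, half-widths $\Delta_j=2\omega\delta_j/[c(1-\beta_j^2)]$ and Fourier coefficients
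\begin{equation}
\chi_{j,k}\equiv\langle e^{ik\phi_j}\rangle=e^{ik\phi_j^{(0)}}\frac{\sin k\Delta_j}{k\Delta_j}.
\end{equation}
Since $|\sin k\Delta|\le k|\sin\Delta|$, we have
\begin{equation}
\label{qj}
q_j\equiv\sup_{k\ge1}|\chi_{j,k}|=|\sin\Delta_j|/\Delta_j .
\end{equation}

{\it One Scatterer --}
Consider any element that conserves the current, such as a step, a smooth junction or a group of segments. Up to a phase, its transfer matrix lies in $SU(1,1)$. It therefore acts on the unit disc by $h(z)=({\cal A}z+{\cal B})/(\bar{\cal B}z+\bar{\cal A})$, with $|{\cal A}|^2-|{\cal B}|^2=1$. Its flux-normalized reflection amplitudes are $r_R=h(0)$ and $r_L=-\bar{\cal B}/\bar{\cal A}$, and its transmittance is $T_h=|{\cal A}|^{-2}$. Direct substitution gives
\begin{equation}
\label{kernel}
1-\overline{h(w)}h(z)=\frac{T_h\,(1-\bar wz)}{(1-\overline{r_Lw})(1-r_Lz)}.
\end{equation}
For $w=z$ this is the usual composition law of transmittances.

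To each point of the disc we attach the vector
\begin{equation}
\Phi(z)=\left(z,\ z^2/\sqrt2,\ z^3/\sqrt3,\dots\right)\in\ell^2 .
\end{equation}
We write $(x,y)=\sum_k\bar x_ky_k$ and $x\cdot y=\sum_kx_ky_k$. Then $(\Phi(w),\Phi(z))=-\ln(1-\bar wz)$. In particular, $-\ln T$ is the squared length of $\Phi(z)$ in the right lead.

Every scatterer moves these vectors rigidly:
\begin{equation}
\label{rigid}
\Phi(h(z))=U_h\Phi(z)+\Phi(r_R),\qquad U_h\ \text{unitary}.
\end{equation}
To see this, take the logarithm of Eq.~(\ref{kernel}), fixing the branches by continuity from $z=w=0$. Subtract its values at $z=0$ and at $w=0$, and add its value at $z=w=0$. The result is
\[
\big(\Phi(h(w))-\Phi(r_R),\Phi(h(z))-\Phi(r_R)\big)=(\Phi(w),\Phi(z)).
\]
Both families of vectors span dense subspaces, because a vector orthogonal to either family defines a power series that is constant on the disc. Equation (\ref{rigid}) follows.

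The matrix element $(U_h)_{kl}$ is $\sqrt{l/k}$ times the coefficient of $z^l$ in $h(z)^k$, and $U_{h\circ h'}=U_hU_{h'}$. A segment has $U=\mathrm{diag}(e^{ik\phi})$. We write $U_r$ for the step $h_r$.

A single defect of the binary tube is the map $h_{-r}(e^{i\phi_2}h_r(z))$. Its two reflection amplitudes have a common value $r_d$, and
\begin{equation}
\label{defect}
r_d=\frac{r(e^{i\phi_2}-1)}{1-r^2e^{i\phi_2}},\qquad T_d=\frac{(1-r^2)^2}{|1-r^2e^{i\phi_2}|^2}.
\end{equation}
Equivalently, $1/T_d=1+2\eta(1-\cos\phi_2)$ with $\eta=r^2/(1-r^2)^2$, as in Ref.~\cite{LKKS}.

{\it Disorder Case --}
Take arbitrary fixed scatterers $h_0,\dots,h_M$, separated by $M$ segments which we call spacers. The spacer phases $\phi_n$ are independent but need not be identically distributed. (Random scatterers, correlated or not, are covered by conditioning on them.) We put $\chi_{n,k}=\langle e^{ik\phi_n}\rangle$ and $q=\sup_{n,\,k\ge1}|\chi_{n,k}|$. Let $S=\langle-\ln T\rangle$, and let $S_0=-\sum_n\ln T_{h_n}$ be its RPA value. Our main result is that, whenever $q<1$,
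\begin{equation}
\label{main}
\frac{1-q}{1+q}\,S_0\ \le\ \langle-\ln T\rangle\ \le\ \frac{1+q}{1-q}\,S_0 .
\end{equation}
There is no restriction on the number or the strength of the scatterers.

For the derivation, set $z_0=\phi_0=0$ and $z_{n+1}=h_n(e^{i\phi_n}z_n)$. Define $x_n=\langle\Phi(z_n)\rangle$ and $Q_n=\mathrm{diag}(\chi_{n,k})_{k\ge1}$. Since $\phi_n$ is independent of $z_n$, the average of Eq.~(\ref{rigid}) closes:
\begin{equation}
\label{rec}
x_{n+1}=U_{h_n}Q_nx_n+\Phi(h_n(0)).
\end{equation}
Next consider the spread $\langle\|\Phi\|^2\rangle-\|\langle\Phi\rangle\|^2$, which vanishes in the left lead. A scatterer, being a rigid motion, leaves it unchanged. A spacer preserves $\|\Phi\|$ and replaces $x_n$ by $Q_nx_n$, so it raises the spread by $\|x_n\|^2-\|Q_nx_n\|^2$. In the right lead the spread is $S-\|x_{M+1}\|^2$. With the convention $\chi_{M+1,k}=0$ we obtain the exact relation
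\begin{equation}
\label{squares}
\langle-\ln T\rangle=\sum_{n=1}^{M+1}\sum_{k\ge1}\frac{1-|\chi_{n,k}|^2}{k}\,\big|\langle z_n^k\rangle\big|^2 .
\end{equation}

Now stack the vectors $x_{n+1}$, $n=0,\dots,M$, into one vector $X$, and the vectors $U_{h_n}Q_nx_n$ into $X'$. Then $t\equiv\|X'\|/\|X\|\le q$. Equations (\ref{squares}) and (\ref{rec}) state that
\[
S=\|X\|^2-\|X'\|^2,\qquad S_0=\|X-X'\|^2 .
\]
Thus $S=(1-t^2)\|X\|^2$, while the triangle inequality puts $S_0$ between $(1-t)^2\|X\|^2$ and $(1+t)^2\|X\|^2$. This proves Eq.~(\ref{main}).

The lower bound is optimal at every scattering strength. Take alternating steps $h_{\pm r}$, and let each phase be zero with probability $q$ and uniform otherwise, so that $Q_n=q$. Equation (\ref{rigid}) gives $U_{\mp r}\Phi(\pm r)=-\Phi(\mp r)$. Hence $x_{n+1}=s_{n+1}\Phi(h_n(0))$ with $s_{n+1}=1-qs_n\to1/(1+q)$, and Eq.~(\ref{squares}) yields $S/S_0\to(1-q)/(1+q)$ as $M\to\infty$. We show below that the upper constant is approached by weak scatterers.

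If the lengths take only finitely many values, then $q=1$ and Eq.~(\ref{main}) gives no information. Equation (\ref{squares}) still provides an explicit bound. Let $a_k=\min_{1\le n\le M}(1-|\chi_{n,k}|^2)$ and $\kappa_n=r_n/(1+r_n)^2$, where $r_n=|h_n(0)|$. Then
\begin{equation}
\label{discrete}
\langle-\ln T\rangle\ge\sum_{n=0}^M\left[\frac{4}{a_1\kappa_n^2}+\frac{2}{a_2}\right]^{-1}.
\end{equation}
Indeed, for $r>0$ and $|z|=1$,
\[
\re[h_r(z)-z]=\frac{r\,\re(1-z^2)}{|1+rz|^2}\ge\frac{r\,\re(1-z^2)}{(1+r)^2}.
\]
The two outer expressions are harmonic, so the inequality between them holds throughout the disc. Each $h_n$ equals $h_{r_n}$ up to rotations before and after it. Averaging therefore gives
\[
\kappa_n\le|\langle z_{n+1}\rangle|+|\langle z_n\rangle|+\kappa_n|\langle z_n^2\rangle| .
\]
By the Cauchy--Schwarz inequality, the $n$-th term of Eq.~(\ref{discrete}) is at most $\frac12[a_1|\langle z_{n+1}\rangle|^2+a_1|\langle z_n\rangle|^2+a_2|\langle z_n^2\rangle|^2]$. By Eq.~(\ref{squares}), the sum of these quantities is at most $S$. For $S_0>0$ the bound is positive unless some phase is confined to two values that differ by $\pi$.

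{\it Localization Length --}
We turn to a tube of $N$ independent, identically distributed cells, each described by a random map $h$. As in Ref.~\cite{LKKS} we measure $\xi$ in cells, $\tilde\xi^{-1}=\lim S_N/N$. Assume that $\lambda=\langle-\ln T_h\rangle$ is finite, and define the single-cell averages
\[
K=\langle U_h\rangle,\qquad d=\langle\Phi(r_R)\rangle,\qquad d'=\langle\Phi(r_L)\rangle .
\]
They satisfy $\|d\|^2,\|d'\|^2\le\lambda$. By Eq.~(\ref{rigid}), after $N$ cells $\langle\Phi(z)\rangle=\sum_{p<N}K^pd$. By Eq.~(\ref{kernel}), the next cell adds $-\ln T_h-2\re\Phi(r_L)\cdot\Phi(z)$ to $-\ln T$. Hence $S_{N+1}-S_N=\lambda-2\re\sum_{p<N}d'\cdot K^pd$, and
\begin{equation}
\label{series}
\tilde\xi^{-1}=\lambda-2\re\sum_{p=0}^\infty d'\cdot K^pd .
\end{equation}
If the cell contains a spacer with $q<1$, averaging over its phase first gives $\|K\|\le q$. The series then converges at least as fast as $\sum q^p$, whatever the scatterers. It also converges geometrically, with no explicit rate, for every cell distribution that satisfies Furstenberg's condition, discrete ones included \cite{note}. Keeping only the component $k=1$, to lowest order in the reflection amplitudes, reproduces the weak-scattering formula of Refs.~\cite{SSS04,CSR}.

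In the binary tube a cell is a narrow segment followed by a defect, so $r_R=r_d$ and $r_L=e^{i\phi_1}r_d$. From now on the subscripts 1 and 2 again denote types of segment. With $b=\Phi(r)$,
\begin{gather}
K=U_{-r}Q_2U_rQ_1,\qquad d'=Q_1d,\nonumber\\
d=U_{-r}(Q_2-1)b,\qquad\lambda=\langle-\ln T_d\rangle .
\label{binary}
\end{gather}
The $p$-th term of Eq.~(\ref{series}) is at most $2\lambda q_1(q_1q_2)^p$ in modulus. Since $q_1<1$, this determines $\xi$ at every velocity, frequency and area ratio.

The series can be summed approximately, with a rigorous error. Let $\tilde\xi_0^{-1}=2\|b\|^2=-2\ln(1-r^2)$. This equals $\ln[\frac12(1+2\eta+\sqrt{1+4\eta})]$, the universal value of Ref.~\cite{LKKS}. Define
\begin{equation}
\label{mu}
\mu_j=\frac{(b,Q_jb)}{\|b\|^2}=\frac{\tilde\xi_0}{i\Delta_j}\Big[\Li(r^2e^{i\phi})\Big]_{\phi=\phi_j^{(0)}-\Delta_j}^{\phi=\phi_j^{(0)}+\Delta_j},
\end{equation}
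where $\Li(x)=\sum_{k\ge1}x^k/k^2$. Then
\begin{equation}
\label{closed}
\left|\frac{\tilde\xi_0}{\tilde\xi}-\re\frac{(1-\mu_1)(1-\mu_2)}{1-\mu_1\mu_2}\right|\le\frac{8r^2q_1q_2}{(1-\hat q)^3},
\end{equation}
with $\hat q=(q_1+q_2)/2$. For the ratio $A_2/A_1=1.2$ used in Ref.~\cite{LKKS} one has $r=1/11$, and the error is below $0.01$ whenever $q_1,q_2\le1/4$.

To derive Eq.~(\ref{closed}), let $J=\mathrm{diag}((-1)^k)$ and $W=U_rJ$. The unitary $W$ belongs to the involution $z\mapsto h_r(-z)$, so $W^2=1$ and $Wb=-b$. Since $q_1q_2<1$, the solution of Eq.~(\ref{rec}) at the entrance of the segments of type $j$ tends to a limit $x_j^\infty$. The pair $X=(Jx_1^\infty,x_2^\infty)$ obeys
\[
X={\cal K}X+B,\quad{\cal K}=\begin{pmatrix}0&WQ_2\\WQ_1&0\end{pmatrix},\quad B=\begin{pmatrix}b\\b\end{pmatrix}.
\]
With $G=(1-{\cal K})^{-1}$, Eq.~(\ref{squares}) gives
\[
\tilde\xi^{-1}=\|X\|^2-\|{\cal K}X\|^2=2\re(B,GB)-\|B\|^2 .
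\]

Let $\Pi$ project each component on $b$, let $\Pi'=1-\Pi$, and put $G_0=\Pi(1-\Pi{\cal K}\Pi)^{-1}$. Block inversion gives
\begin{equation}
\label{block}
\Pi G\Pi=G_0+G_0(\Pi{\cal K}\Pi')\,G\,(\Pi'{\cal K}\Pi)G_0 .
\end{equation}
On the range of $\Pi$, the block $\Pi WQ_j\Pi$ is the number $-\mu_j$. Inverting a $2\times2$ matrix, we find that $G_0$ produces the fraction in Eq.~(\ref{closed}).

It remains to bound the last term of Eq.~(\ref{block}). The norms of the blocks of ${\cal K}$ are bounded by the entries of ${\sf q}=\left(\begin{smallmatrix}0&q_2\\q_1&0\end{smallmatrix}\right)$, and those of $G$ and $G_0$ by the entries of $(1-{\sf q})^{-1}$. Moreover, $W$ commutes with $\Pi$, and
\[
\|(Q_j-\chi_{j,1})b\|^2\le4q_j^2(\|b\|^2-r^2)\le4q_j^2r^2\|b\|^2 .
\]
The same estimate holds for the adjoint. Thus $\Pi{\cal K}\Pi'$ and $\Pi'{\cal K}\Pi$ are bounded blockwise by $2r{\sf q}$. The error in $\tilde\xi_0/\tilde\xi$ is therefore at most the sum of the entries of $4r^2{\sf q}^2(1-{\sf q})^{-3}$. Finally, ${\sf q}^2=q_1q_2$, and the entries of ${\sf q}^p$ add up to at most $2\hat q^{\,p}$. This proves Eq.~(\ref{closed}).

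As a first application, take $\Delta_1=\Delta_2<\pi$, $\phi_j^{(0)}=\pi$ and $r\to0$. Then $\mu_j\to-q$ and $\tilde\xi_0/\tilde\xi\to(1+q)/(1-q)$. So the upper constant in Eq.~(\ref{main}) cannot be improved either.

{\it Sonic Limit --}
A subsonic flow can be accelerated only until $\varepsilon=1-\beta_1^2$ vanishes. By Eq.~(\ref{qj}), $q_1\le\varepsilon c/(2\omega\delta_1)$, so the phases of the narrow segments become uniform. In the wide segments, however, $\beta_2<\alpha$. The flow broadens their phase distribution by at most the factor $1/(1-\alpha^2)$, which is $36/11$ for $A_2/A_1=1.2$. The whole sum in Eq.~(\ref{series}) is $O(\varepsilon)$, and Eq.~(\ref{defect}) gives
\begin{equation}
\label{limit}
\lim_{\beta_1\to1}\tilde\xi^{-1}=\lambda_*=\tilde\xi_0^{-1}\left(1-\re\mu_2\right)\Big|_{\beta_2=\alpha}.
\end{equation}
Through Eq.~(\ref{mu}), this limit depends on $\omega$, $L_2^{(0)}$ and $\delta_2$. Since $|\mu_2|\le q_2\le1/\Delta_2$, the plateau of Ref.~\cite{LKKS} is accurate when $2\omega\delta_2\gg c(1-\alpha^2)$. The flow alone cannot enforce this condition.

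The deviation can be large. Take $A_2/A_1=1.2$, $\delta_2=L_2^{(0)}/10$ and $\omega L_2^{(0)}/c=11\pi/36$. At the sonic point $\phi_2^{(0)}=2\pi$ and $\Delta_2=\pi/5$, so $\lambda_*\le\eta\Delta_2^2/3$ and $\tilde\xi>15\,\tilde\xi_0$. At half this frequency, $\lambda_*\ge\ln[1+2\eta(1+\cos\frac{\pi}{10})]$ and $\tilde\xi<0.52\,\tilde\xi_0$. As $\omega\to0$, $\lambda_*\simeq\eta\langle\phi_2^2\rangle\propto\omega^2$, so the ratio to the RPA value is unbounded.

We now examine how the limit is approached, assuming $\lambda_*>0$ (which is automatic for $\delta_2>0$). The terms $p\ge1$ of Eq.~(\ref{series}) add up to $O(\varepsilon^2)$. The function $\lambda$ is smooth at $\varepsilon=0$, with derivative $\lambda_*'$. By Eq.~(\ref{binary}), $d$ differs from its sonic value by $O(\varepsilon)$ in norm, because $\partial_\varepsilon\chi_{2,k}=O(k)$. Inserting $\chi_{1,k}$ into the term $p=0$ gives
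\begin{gather}
\label{approach}
\tilde\xi^{-1}=\lambda_*+\varepsilon\left[\lambda_*'+F(1/\varepsilon)\right]+O(\varepsilon^2),\\
F(s)=\frac{2}{\nu_+-\nu_-}\im\sum_{k\ge1}\frac{\langle r_d^k\rangle^2}{k^2}\left(e^{ik\nu_-s}-e^{ik\nu_+s}\right).\nonumber
\end{gather}
Here $\nu_\pm=2\omega(L_1^{(0)}\pm\delta_1)/c$, and $r_d$ is evaluated at $\beta_2=\alpha$.

The series for $F$ converges absolutely, so $F$ is almost periodic with zero mean. It does not vanish identically: $\lambda_*>0$ implies $d\ne0$, and nothing can cancel the lowest frequency $k\nu_-$ that occurs. Hence there is a $\theta>0$ such that $F$ rises above $\theta$ and falls below $-\theta$ in every $s$-interval of some fixed length. For large $s$, each such swing changes $\tilde\xi^{-1}$ by at least $\theta/s$. The total variation of $\xi$ as a function of the velocity is therefore infinite. Although $\xi$ converges, its slope is unbounded near the sonic point.

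Two extensions follow at once. For an arbitrary fixed sequence of cross-sections, we apply Eq.~(\ref{main}) with the narrowest segments as spacers. In the sonic limit $\langle\ln T\rangle$ is then additive over the pieces of tube between these segments, rather than over single steps.

For a compressible gas, Eqs.~(\ref{main})--(\ref{closed}) hold with the local values of $c$, $\beta$ and $Y$. In an ideal gas of adiabatic index $\gamma$, conservation of mass flux and stagnation enthalpy gives $Y\propto\beta^{-1}+\frac12(\gamma-1)\beta$, so $r$ itself depends on the flow. For air and $A_2/A_1=1.2$, the isentropic area relation gives $\beta_2\approx0.59$ at $\beta_1=1$. Then $r\approx0.20$, and even $\tilde\xi_0$ is about five times shorter than at rest.

{\it Fluctuations --}
Consider the binary tube with $\lambda>0$. For $k\ge1$ let $m_{j,k}=\sqrt k\,(x_j^\infty)_k$ be the limit of $\langle z^k\rangle$. These numbers are given by the convergent expressions $x_1^\infty=\sum_pK^pd$ and $x_2^\infty=U_rQ_1x_1^\infty+b$. Set $m_{j,0}=1$ and $m_{j,-k}=\bar m_{j,k}$. The variance of $\ln T$ obeys
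\begin{equation}
\label{var}
\frac{\sigma^2_{\ln T}}{N}\to\sum_{j=1,2}\sum_{k,l\ne0}\frac{\chi_{j,k+l}-\chi_{j,k}\chi_{j,l}}{|kl|}\,m_{j,k}m_{j,l}m_{j,k+l},
\end{equation}
where the inner sum is the limit of the sums over $|k|,|l|\le\Lambda$.

We use the martingale method familiar from random matrix products \cite{BQ16}. Let $w_n$ be the amplitude $r_L$ of the part of the tube to the right of segment $n$, and let $y_n=\langle\Phi(w_n)\rangle$. The $y_n$ obey the mirror image of Eq.~(\ref{rec}). They are therefore bounded, and far from the right end they tend to the same vectors $x_j^\infty$. By Eq.~(\ref{kernel}), $\ln T$ depends on $\phi_n$ only through the term $2\re\Phi(w_n)\cdot\Phi(e^{i\phi_n}z_n)$. Revealing the phases from left to right thus splits $\ln T-\langle\ln T\rangle$ into the uncorrelated increments
\[
D_n=2\re\sum_{k\ge1}\left(e^{ik\phi_n}-\chi_{n,k}\right)z_n^k\,(y_n)_k/\sqrt k .
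\]

If $\phi_n$ is not random, $D_n=0$. Otherwise its density modulo $2\pi$ is bounded by a constant $C/2\pi$. Parseval's identity then gives $\langle D_n^2\rangle\le2C\|y_n\|^2$, and this remains true with any vector in place of $y_n$. In particular $\sigma_{\ln T}^2=O(N)$. On the other hand, Eq.~(\ref{main}) with the narrow segments as spacers gives $S_N\ge N\lambda(1-q_1)/(1+q_1)$. By Chebyshev's inequality $|z_n|\to1$ in probability, and hence $\langle z_n^k\bar z_n^l\rangle\to m_{j,k-l}$.

Now replace $y_n$ by the first $\Lambda$ components of $x_j^\infty$. The mean square of the modified increment tends to the truncated inner sum in Eq.~(\ref{var}). By the Parseval bound, the replacement changes $\langle D_n^2\rangle^{1/2}$ by an arbitrarily small amount when $\Lambda$ is large and $n$ is far from the right end. This proves Eq.~(\ref{var}).

The variance is simplest at the velocities for which $\Delta_1$ is a multiple of $\pi$. These accumulate at the sonic point, and at each of them $\phi_1$ is exactly uniform. A cell adds $\ln T_d-2\ln|1-r_de^{i\phi_1}z|$ to $\ln T$. Given all the defects and the preceding cells, the second term has mean zero and mean square $2\Li(|r_dz|^2)$. Since $|z|\to1$,
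\begin{equation}
\label{ratio}
\frac{\sigma^2_{\ln T}}{\langle-\ln T\rangle}\to\frac{\mathrm{Var}(\ln T_d)+2\langle\Li(1-T_d)\rangle}{\langle-\ln T_d\rangle}.
\end{equation}
For $\delta_2=0$ the right side is $2\Li(1-T_d)/|\ln T_d|$. It is strictly monotonic in $T_d$, because $\Li(1-e^{-s})=\int_0^su\,du/(e^u-1)$ has a decreasing integrand. Also, $T_d$ is a nonconstant analytic function of $\beta_1$ near $\beta_1=1$. The ratio (\ref{ratio}) thus takes different values at different velocities, for the same tube and the same frequency. Consequently no flow-independent curve relates the variance exactly to the mean.

For weak steps this effect is small. When $A_2/A_1=1.2$, we have $s=-\ln T_d\le2\ln(61/60)$, and the integral above lies between $s-s^2/4$ and $s$. The ratio (\ref{ratio}) is then within $2\%$ of $2$ for any $\delta_2$, which is consistent with the data collapse seen in Ref.~\cite{LKKS}.

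{\it Conclusions --}
We have shown that $-\ln T$ is the squared displacement of a random walk whose mean position obeys a linear recursion. This yields optimal bounds on the error of the RPA, and it gives the localization length and the variance at all subsonic velocities. A fast flow fully randomizes the phases only in the narrowest segments, so the limiting $\xi$ retains the resonances of the wider ones.

These statements are exact within the lossless one-channel model. The sharp-step formulas require junctions that are short compared with the upstream wavelength, which shrinks near the sonic point. Equations (\ref{main}), (\ref{squares}), (\ref{discrete}) and (\ref{series}) do not need this assumption, and they apply equally to layered optical media and other one-channel chains. Losses and multichannel tubes are not covered.

\end{document}
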